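# Power savings in Noether's degree bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noether proved that in characteristic zero the invariants of a finite group $G$ are generated in degrees at most $|G|$. We show that $G$ has a characteristic cyclic subgroup $C$ such that degrees $O_\varepsilon(|C|\,[G:C]^{3/4+\varepsilon})$ suffice. This answers a question of Hegedűs, Maróti and Pyber. The proof rests on two new explicit bounds. The first depends only on $|G|$ and the orbit sizes of linear forms. The second determines the Noether number of a $p$-group up to a squared logarithm.

## 1. Introduction

Let $G$ be a finite group, $K$ a field in which $|G|$ is invertible, and $V$ a finite-dimensional $KG$-module. Let $\beta(G,V)$ be the least $d$ such that $K[V]^G$ is generated in degrees at most $d$. The *Noether number* and the *Noether index* of $G$ are
$$\beta(G)=\sup_V\beta(G,V),\qquad n(G)=|G|/\beta(G).$$

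### Previous results

Noether [No] proved $\beta(G)\le |G|$ in characteristic zero. Fleischmann [Fl] and Fogarty [Fo] extended this to all fields as above. Equality holds only for cyclic groups [Sc], and otherwise $n(G)\ge 4/3$ [DH, Se]. Cziszter and Domokos [CD] classified the groups with $n(G)\le2$.

The strongest general result I know of is due to Hegedűs, Maróti and Pyber [HMP]. They proved that $G$ has a characteristic cyclic subgroup $C$ with
$$[G:C]\le n(G)^{10\log_2k},$$
where $k$ is the maximum of $2^{10}$ and the degrees of the alternating composition factors of $G$. For solvable groups their exponent is $10$. They also proved $\beta(S)\le|S|^{39/40}$ for sporadic groups and simple groups of Lie type. They left two questions open [HMP, §1]:

1. Can $[G:C]$ be bounded by a polynomial in $n(G)$ for all finite groups?
2. Does a bound such as $\beta(S)\le |S|^{39/40}$ hold for large alternating groups?

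For $p$-groups, Cziszter [Cz] determined when $\beta(P)\ge|P|/p$. His main step is the bound $\beta(H_p)\le p^2-1$ for the Heisenberg group $H_p$ of order $p^3$, $p\geq5$.

### New results

**Theorem A.** *Let $\operatorname{char}K=0$. For every $\varepsilon>0$ there is a constant $c_\varepsilon$ such that every finite group $G$ has a characteristic cyclic subgroup $C$ with*
$$\beta(G)\le c_\varepsilon\,|C|\,[G:C]^{3/4+\varepsilon}.$$
*The exponent $3/4$ can be replaced by $2/3$ for solvable groups and by $1/2$ for nilpotent groups.*

Equivalently, $[G:C]$ is at most $n(G)^{4+o(1)}$, $n(G)^{3+o(1)}$ and $n(G)^{2+o(1)}$ in the three cases. This answers the first question, and it asymptotically lowers the solvable exponent from $10$ to $3$. The nilpotent exponent is optimal: for $G=C_p\times C_p$ one must take $C=1$, while $\beta(G)=2p-1$. The optimal exponent of $n(G)$ for all finite groups therefore lies between $2$ and $4$. I do not determine it.

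**Theorem B.** *Let $|G|$ be invertible in $K$ and let $1\le m\le|G|$. If $V^*$ is spanned by vectors whose $G$-orbits have at most $m$ elements, then*
$$\beta(G,V)\le m\Bigl(1+\ln\frac{|G|}{m}\Bigr).$$

The choice $m=|G|$ is always allowed and gives Noether's bound. Any smaller $m$ gives a strictly better bound.

**Theorem C.** *Let $\operatorname{char}K=0$, and let $P$ be a group of prime-power order $p^a>1$.*

1. *If the Jennings series of $P$ has length $\ell$, then $\beta(P)\le(p-1)\ell a+1$.*
2. *If $P$ is noncyclic and $|P|=p^s\exp(P)$, then*
$$\exp(P)\le\beta(P)\le4s^2\exp(P).$$

Part 1 is an equality for elementary abelian groups, by Olson's theorem [Ol]. For the Heisenberg group it gives $\beta(H_p)\le 6p-5$. This has the right order of magnitude, since $\beta(H_p)\ge\beta(C_p\times C_p)=2p-1$.

**Corollary D.** *Let the group order be invertible in $K$.*

1. *The symmetric and alternating groups of degree $k\geq5$ have Noether number at most $\sqrt{k!}\,e^{O(\sqrt k)}$.*
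2. *A Frobenius group with abelian kernel $A$ and complement $Q$ has Noether number at most $|A|(1+\ln|Q|)$.*
3. *A transitive permutation group $G$ of degree $m$ satisfies $\beta(G,K^m)\le m(1+\ln(|G|/m))$.*
4. *There is an absolute constant $\kappa$ such that every finite group $G$ has a characteristic cyclic subgroup of index at most $n(G)^\kappa$.*

Parts 1 and 4 answer the two questions of [HMP] in every non-modular characteristic.

Part 2 gives $\beta(C_p\rtimes C_q)\le p(1+\ln q)$ for faithful actions. This is within a logarithmic factor of the value $p+q-1$ conjectured by Pawale for prime $q$ (see [HMP, §2]). When $q$ is comparable to $p$, the bounds of [CD, HMP] have order at least $p^{3/2}$.

Part 3 improves the bound $\max\{m,\binom m2\}$ of Garsia–Stanton and Göbel [GS, Gö] whenever $\ln(|G|/m)<(m-3)/2$. For example, the invariants of weighted graphs on $k$ vertices are generated in degree $O(k^3\log k)$, whereas the bound in [Th] has order $k^4$.

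### Conventions and standard facts

Extension of scalars does not change $\beta(G,V)$, so we take $K$ algebraically closed. Write $\mu(G)$ for the largest order of an element of $G$. Then $t(G)=|G|/\mu(G)$ is the least index of a cyclic subgroup. For nilpotent $G$ we have $\mu(G)=\exp(G)$. The notation $X\ll Y$ means $X\le cY$, with $c>0$ depending only on $\varepsilon$.

We use the inequalities of Schmid and Sezer [Sc, Se]. For $H\le G$ and $L\trianglelefteq G$,
$$\beta(H)\le\beta(G),\qquad n(G)\ge n(H),\qquad n(G)\ge n(L)\,n(G/L).\tag{1}$$
In particular $\beta(G)\geq\mu(G)$.

The *Hilbert ideal* $I\subset K[V]$ is generated by the homogeneous invariants of positive degree. If $K[V]_d\subset I$, then $I$ is generated by invariants of degree at most $d$. Hilbert's averaging argument then gives $\beta(G,V)\le d$.

For linear forms $x_i,y_i\in V^*$ we have
$$\frac1{|G|}\sum_{g\in G}\prod_{i=1}^d(x_i-gy_i)\equiv x_1\cdots x_d\pmod I.\tag{2}$$
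Indeed, after expanding, every other term contains a factor $\sum_g g(\prod_{i\in J}y_i)$ with $J\ne\emptyset$. This identity comes from Benson's version of Fogarty's proof [Fo].

The classification of finite simple groups is used only in Section 5 and, through [HMP], in Corollary D(4).

## 2. The orbit bound

We combine (2) with a greedy covering. Such coverings are used to prove the van Emde Boas–Kruyswijk bound for the Davenport constant of an abelian group [EK, AGP]. That bound is the case of Theorem B with $G$ abelian and $m=\exp(G)$.

**Proof of Theorem B.** Put
$$\psi(u)=\int_0^u\min(1,m/z)\,dz,\qquad d=\lfloor\psi(|G|)\rfloor=\Bigl\lfloor m\Bigl(1+\ln\frac{|G|}m\Bigr)\Bigr\rfloor.$$
It suffices to show $x_1\cdots x_d\in I$ for linear forms $x_i$ with $|Gx_i|\le m$, since these products span $K[V]_d$.

We choose $y_i\in Gx_i$ successively, and put $Y_0=G$ and
$$Y_i=\{g\in Y_{i-1}:gy_i\ne x_i\}.$$
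If $Y_{i-1}$ is empty, choose $y_i$ arbitrarily. Otherwise let $u=|Y_{i-1}|$. The map $g\mapsto g^{-1}x_i$ takes at most $m$ values on $Y_{i-1}$. Let $y_i$ be a most frequent value. Then $|Y_i|\le u-\max(1,u/m)$. The integrand of $\psi$ is nonincreasing, so
$$\psi(|Y_{i-1}|)-\psi(|Y_i|)\ge\max(1,u/m)\min(1,m/u)=1.$$

If $Y_d$ were nonempty, we would get $\psi(|G|)\ge d+\psi(1)=d+1$, which is false. Hence $\prod_i(x_i-gy_i)=0$ for every $g\in G$. By (2), $x_1\cdots x_d\in I$. ∎

Every $KG$-module is a sum of irreducible ones, and an irreducible module is spanned by any nonzero orbit. So Theorem B has the following consequence.

**Lemma 2.1.** *Let $h\geq1$. If every irreducible $KG$-module contains a nonzero vector whose stabilizer has order at least $h$, then $n(G)\ge h/(1+\ln h)$.*

**Proof of Corollary D.**

*Part 1.* Here $k!$ is invertible in $K$, so the representation theory of $\operatorname{Sym}(k)$ is the same as over $\mathbb C$. Let $i_k$ be the number of solutions of $\tau^2=1$ in $\operatorname{Sym}(k)$. It equals the sum of the irreducible character degrees. There are $e^{O(\sqrt k)}$ irreducible characters, so Cauchy–Schwarz gives $i_k\le\sqrt{k!}\,e^{O(\sqrt k)}$.

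By the involution model [IRS], every irreducible module occurs in a module induced from a $\{\pm1\}$-valued linear character of the centralizer of some such $\tau$. This centralizer has index at most $i_k$. By Frobenius reciprocity, every $\operatorname{Sym}(k)$-module is therefore spanned by orbits of size at most $2i_k$. The same holds for $\operatorname{Alt}(k)$, since each of its modules is a quotient of the restriction of a $\operatorname{Sym}(k)$-module. Theorem B bounds both Noether numbers by $2i_k(1+\ln k!)$.

*Part 2.* Let $W$ be irreducible. If $A$ acts trivially on $W$, every stabilizer has order at least $|A|>|Q|$. Otherwise choose an $A$-eigenvector $x$ with nontrivial character. The vectors $qx$, $q\in Q$, have distinct $A$-characters, so their sum is nonzero. This sum is fixed by $Q$. Apply Lemma 2.1 with $h=|Q|$.

*Part 3.* Apply Theorem B to the coordinate functions.

*Part 4.* We use the following reduction [HMP, Theorem 5.2]. Let $0<\delta\le0.1$, and suppose that $n(H)\ge(2|H|)^\delta$ for every almost simple group $H$ whose socle is a composition factor of $G$. Then $G$ has a characteristic cyclic subgroup of index at most $n(G)^{1/\delta}$.

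For non-alternating socles the hypothesis holds with $\delta=0.01$ [HMP, §§6.1–6.2]. By part 1 and (1), it also holds with $\delta=0.01$ for the socle $\operatorname{Alt}(k)$ once $k$ exceeds an absolute constant. The finitely many remaining groups $H$ satisfy $n(H)\ge4/3$. So some absolute $\delta>0$ works for all $H$. ∎

From now on $\operatorname{char}K=0$.

## 3. Groups of prime-power order

Olson's theorem on abelian $p$-groups [Ol] rests on the nilpotence of the augmentation ideal modulo $p$. We use a quantitative form of this nilpotence to show that the operator in (2) is a $p$-adic contraction.

The Jennings series of a finite $p$-group $P$ is
$$D_i=\prod_{jp^k\ge i}\gamma_j(P)^{p^k},$$
where $\gamma_j(P)$ is the lower central series. It satisfies $D_1=P$, $[D_i,D_j]\le D_{i+j}$ and $D_i^p\le D_{pi}$ [DDMS, Chapter 11]. Its *length* $\ell$ is the largest $i$ with $D_i\ne1$. If $|P|=p^a$, a nontrivial factor in the product has $j\le a$ and $p^k\le\exp(P)/p$. Hence
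$$\ell\le a\exp(P)/p.\tag{3}$$

Let $R=\mathbb Z[P]$, let $\Delta$ be its augmentation ideal, and put $w=(p-1)\ell$.

**Lemma 3.1.** *There is an integer $k_0$ such that $\Delta^k\subset p^{\lfloor(k-k_0)/w\rfloor}R$ for all $k\ge k_0$.*

*Proof.* We use a filtration in the style of Jennings and Lazard, giving $p$ weight $w$. Let $J_k$ be the additive span of the elements
$$p^j(g_1-1)\cdots(g_r-1),$$
where $j,r\geq0$, $g_\nu\in D_{i_\nu}$, $1\le i_\nu\le\ell$, and $jw+\sum_\nu i_\nu\ge k$. Then $J_0=R$, $J_kJ_{k'}\subset J_{k+k'}$ and $\Delta^k\subset J_k$. Each $J_k$ contains $p^kR$. Conversely, $\Delta$ is nilpotent modulo $p$, so each ideal $p^bR$ contains $J_k$ for all large $k$.

The graded ring $\overline R=\bigoplus_k J_k/J_{k+1}$ is an $\mathbb F_p$-algebra. It is generated by the central element $\pi=p+J_{w+1}$ and the sets
$$L_i=\{g-1+J_{i+1}:g\in D_i\},$$
which vanish for $i>\ell$. These sets have three properties.

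- Each $L_i$ is a subspace, because $gh-1=(g-1)+(h-1)+(g-1)(h-1)$.
- We have $[L_i,L_j]\subset L_{i+j}$, because $gh-hg=hg(g^{-1}h^{-1}gh-1)$ and $hg\in 1+J_1$.
- If $x\in L_i$ with $i\le\ell$, then $x^p\in L_{pi}+\mathbb F_p\pi x$.

For the third property, write
$$(g-1)^p=(g^p-1)-\sum_{j=1}^{p-1}\binom pj(g-1)^j.$$
The $j$th summand lies in $J_{w+ji}$. Moreover $w+ji\ge pi$, with equality only when $j=1$ and $i=\ell$.

Choose a homogeneous basis $x_1,\dots,x_b$ of $\bigoplus_i L_i$. By the second and third properties and induction on word length, $\overline R$ is spanned over $\mathbb F_p[\pi]$ by the monomials $x_1^{e_1}\cdots x_b^{e_b}$ with $0\le e_i<p$. There are finitely many of these. So there is $k_0\ge w$ such that $\overline R_k=\pi\overline R_{k-w}$ for $k\geq k_0$, that is,
$$J_k=pJ_{k-w}+J_{k+1}\qquad(k\ge k_0).$$

Iterating gives $J_k=pJ_{k-w}+J_{k'}$ for every $k'>k$. For large $k'$ we have $J_{k'}\subset p^{k+1}R\subset pJ_{k-w}$. Hence $J_k=pJ_{k-w}$ for all $k\ge k_0$, and the lemma follows. ∎

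**Proof of Theorem C(1).** Put $d=aw+1$ and
$$\Theta=\frac1{|P|}\sum_{g\in P}(1-g)^{\otimes d}\in\mathbb Q[P]^{\otimes d}=\mathbb Q[P^d].$$
By Lemma 3.1, for $k\geq k_0$,
$$\Theta^k=p^{-ak}\sum_{g_1,\dots,g_k}\bigl((1-g_1)\cdots(1-g_k)\bigr)^{\otimes d}\in p^{-ak+d\lfloor(k-k_0)/w\rfloor}\,\mathbb Z[P^d].$$
Since $d>aw$, the exponent tends to infinity with $k$. Thus $\Theta^k\to0$ in the $p$-adic topology.

If $z\in\mathbb Q[P^d]$ satisfies $\Theta z=z$, then $z=\Theta^kz\to0$, so $z=0$. Hence $1-\Theta$ is a unit of the finite-dimensional algebra $\mathbb Q[P^d]$. It therefore acts surjectively on $(V^*)^{\otimes d}$ for every $KP$-module $V$.

By (2) with $y_i=x_i$, the multiplication map $(V^*)^{\otimes d}\to K[V]_d$ sends the image of $1-\Theta$ into $I$. So $K[V]_d\subset I$, and $\beta(P)\le d$. ∎

Together with (3), this gives
$$\beta(P)\le(1-1/p)a^2\exp(P)+1\le a^2\exp(P).\tag{4}$$

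**Lemma 3.2.** *Let $P$ be a $p$-group and $t=t(P)$. Then $P$ has a characteristic cyclic subgroup $C$ with $[P:C]\le t^2$ and $|C|\exp(P/C)\le\exp(P)$.*

*Proof.* Put $e=\exp(P)$, so that $|P|=et$. If $e\le t$, take $C=1$. Otherwise let $A\le P$ be cyclic of order $e$, and let $C$ be its subgroup of order $e/t$.

For $x\in P$, the index $[\langle x\rangle:\langle x\rangle\cap A]$ is a power of $p$ not exceeding $t$. So $x^t\in A$. The order of $x^t$ divides $e/t$, so $x^t\in C$. Thus $C$ is exactly the set of $t$th powers in $P$. It is therefore characteristic, its index is $t^2$, and $\exp(P/C)\le t$. ∎

**Proof of Theorem C(2).** The lower bound follows from (1). With $C$ as in Lemma 3.2, we have $1<|P/C|\le p^{2s}$. By (1) and (4),
$$\beta(P)\le|C|\,\beta(P/C)\le|C|\,(2s)^2\exp(P/C)\le4s^2\exp(P).\qquad∎$$

**Corollary 3.3.** *Every finite nilpotent group $G$ satisfies $n(G)\gg t(G)^{1-\varepsilon}$.*

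*Proof.* Write $t(G)=\prod p^{s_p}$ with all $s_p\ge1$. Applying (1) and Theorem C(2) to the Sylow subgroups gives $n(G)\ge t(G)/\prod4s_p^2$. The denominator is at most $\prod(s_p+1)^4$, the fourth power of the number of divisors of $t(G)$. This is $\ll t(G)^\varepsilon$. ∎

Applying Lemma 3.2 to each Sylow subgroup of a nilpotent group $G$ gives a characteristic cyclic subgroup of index at most $t(G)^2$. With Corollary 3.3, this proves **Theorem A for nilpotent groups**.

## 4. Solvable groups

For a solvable group $G$, let $1=F_0<F_1<\dots<F_r=G$ be the Fitting series. Put
$$F=F_1,\qquad\Phi=\Phi(G),\qquad W=F/\Phi,\qquad H=G/F,$$
where $\Phi(G)$ is the Frattini subgroup. We use the theorems of Fitting and Gaschütz [Hu, III.4]:

- $C_G(F)\le F$.
- $W$ is a product of elementary abelian groups, and is a faithful completely reducible $H$-module.
- $G/\Phi\cong W\rtimes H$.

A subscript $p$ denotes the Sylow $p$-subgroup of a nilpotent group. We also use Landau's estimate $\mu(\operatorname{Sym}(u))=e^{o(u)}$.

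The first lemma allows us to lose a constant factor in each layer of a series.

**Lemma 4.1.** *Let $x_1,\dots,x_r\ge2$ be integers with $x_{i+1}\cdots x_r\le x_i!$ for all $i$. For $b>1$ and $\varepsilon>0$ we have $b^r\le c\,(x_1\cdots x_r)^\varepsilon$, where $c$ depends only on $b$ and $\varepsilon$.*

*Proof.* Every term before the first $x_i<b^{1/\varepsilon}$ satisfies $b\le x_j^\varepsilon$. If such an $x_i$ exists, at most $\log_2(x_i!)$ terms follow it, and this number is bounded in terms of $b$ and $\varepsilon$. ∎

The next lemma follows from the classical structure theory of solvable linear groups [Su]. We include the argument.

**Lemma 4.2.** *There is a nondecreasing function $f:\mathbb N\to\mathbb N$ with $f(d)=e^{o(d)}$ and the following property. Every finite solvable irreducible linear group $X$ of degree $d$, over an algebraically closed field of any characteristic, has an abelian normal subgroup $A$ with $\mu(X/A)\le f(d)$.*

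*Proof.* First let $L$ be a primitive such group, of degree $v$. By Clifford's theorem, every abelian normal subgroup of $L$ lies in the cyclic group $Z=Z(L)$ of scalars. Let $B/Z$ be a maximal abelian normal subgroup of $L/Z$. Then $Z(B)=Z$. So commutators give an injective homomorphism
$$B/Z\to\operatorname{Hom}(B/Z,Z),$$
and it is bijective because $Z$ is cyclic. Coset representatives of $Z$ in $B$ are eigenvectors for conjugation by $B$ with distinct characters. They are therefore linearly independent matrices, and $|B/Z|\le v^2$.

We have $C_L(B)=Z$. Otherwise $C_L(B)/Z$ would contain a minimal normal subgroup of $L/Z$, which is abelian and could be adjoined to $B/Z$.

An element of $L$ that centralizes $B/Z$ defines a homomorphism $B/Z\to Z$ by commutation. By the bijection above, it acts on $B$ as some element of $B$ does, and so it lies in $B$. Thus $L/B$ embeds in $\operatorname{Aut}(B/Z)$. As $B/Z$ is generated by at most $2\log_2v$ elements,
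$$[L:Z]\le v^{2+4\log_2v}.$$

A general $X$ embeds in $L\wr\operatorname{Sym}(u)$ with $L$ as above and $uv=d$. Take $A=X\cap Z(L)^u$. Then
$$\mu(X/A)\le\mu(\operatorname{Sym}(u))\,[L:Z(L)]\le\mu(\operatorname{Sym}(d))\,d^{2+4\log_2d}=e^{o(d)}.\qquad∎$$

**Lemma 4.3.** *Every finite solvable group satisfies $\mu(H/F(H))\ll t(F)^\varepsilon$, where $F(H)$ is the Fitting subgroup of $H$.*

*Proof.* Let $|W_p|=p^{r_p}$. Decompose all the modules $W_p\otimes\overline{\mathbb F}_p$ into irreducibles. This gives jointly faithful representations $\rho_j$ of $H$, of degrees $d_j$, with
$$\sum_{d_j>1}d_j\le\sum_{r_p\ge2}r_p\le2\log_2t(W)\le2\log_2t(F).$$

Choose $A_j\trianglelefteq\rho_j(H)$ as in Lemma 4.2. Then $A=\bigcap_j\rho_j^{-1}(A_j)$ is abelian and normal in $H$, so $A\le F(H)$.

Choose $d_0\geq1$ such that $f(d)\le2^{\varepsilon d/2}$ for $d>d_0$. The order of an element of $H/A$ is the least common multiple of its orders in the groups $\rho_j(H)/A_j$. It is therefore at most
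$$f(d_0)!\prod_{d_j>d_0}2^{\varepsilon d_j/2}\le f(d_0)!\;t(F)^\varepsilon.\qquad∎$$

**Lemma 4.4.** *Let a cyclic group $Z$ of order $e$ act faithfully on a finite abelian group $U$ that is a direct sum of irreducible $Z$-modules. Then $n(U\rtimes Z)\gg e^{1-\varepsilon}$.*

*Proof.* For each subgroup of prime order in $Z$, choose an irreducible summand on which it acts nontrivially. This gives distinct summands $U_1,\dots,U_k$ on whose sum $Z$ is faithful. Here $k\le\omega(e)$, the number of prime divisors of $e$.

Let $Z_i$ be the kernel of $Z$ on $U_1\oplus\dots\oplus U_i$, so that $Z_0=Z$ and $Z_k=1$. Put $q_i=[Z_{i-1}:Z_i]$. The groups $(U_{i+1}\oplus\dots\oplus U_k)\rtimes Z_i$ form a subnormal series of a subgroup of $U\rtimes Z$. Its factors are $U_i\rtimes(Z_{i-1}/Z_i)$.

Since $Z$ is abelian and irreducible on $U_i$, each of its elements acts on $U_i$ either trivially or without nonzero fixed points. So each factor with $q_i>1$ is a Frobenius group with complement of order $q_i$.

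For $0<\delta\le1$ and $q\geq1$ we have $1+\ln q\le q^\delta/\delta$. By (1) and Corollary D(2),
$$n(U\rtimes Z)\ge\prod_{i=1}^k\frac{q_i}{1+\ln q_i}\ge\delta^{\omega(e)}e^{1-\delta}.$$
Take $\delta=\min(1,\varepsilon/2)$ and use $\omega(e)=o(\log e)$. ∎

**Proof of Theorem A for solvable groups.**

*Step 1: the subgroup $C$.* For each prime $p$ we choose a cyclic subgroup $C^{(p)}\le F_p$, characteristic in $G$, such that
$$[F_p:C^{(p)}]\le t(F_p)\,t(W_p)\,t(\Phi_p)^2.$$
Here $F_p$ is the Sylow $p$-subgroup of $F$. There are three cases.

- If $F_p$ is cyclic, take $C^{(p)}=F_p$.
- If $F_p$ is noncyclic and $\Phi_p$ is cyclic, take $C^{(p)}=\Phi_p$. The index is $|W_p|=p\,t(W_p)\le t(F_p)\,t(W_p)$.
- If $\Phi_p$ is noncyclic, apply Lemma 3.2 to $F_p$. The index is at most $t(F_p)^2$, and
$$t(F_p)\le|W_p|\,t(\Phi_p)\le p\,t(W_p)\,t(\Phi_p)\le t(W_p)\,t(\Phi_p)^2.$$

The product $C=\prod_pC^{(p)}$ is cyclic and characteristic in $G$. Its index satisfies
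$$N:=[G:C]\le|H|\,t(F)\,t(W)\,t(\Phi)^2.\tag{5}$$

Write $X\gtrsim Y$ if $X\gg YN^{-\varepsilon}$ for every $\varepsilon>0$. Every section $X$ of $G$ has $t(X)\le N$. So Corollary 3.3 gives $n(X)\gtrsim t(X)$ for every nilpotent section $X$.

*Step 2: the quotient $H$.* Let $e=\exp F(H)$. We claim that
$$n(H)\gtrsim|H|/e.\tag{6}$$
We may assume $H\neq1$. Let $X_i=F_i/F_{i-1}$ be the layers of the Fitting series and put $t_i=t(X_i)$. Then $\prod_{i\ge1}t_i\le t(F)|H|\le N$, and
$$|H|=e\prod_{i\ge2}t_i\prod_{i\ge3}\exp(X_i).$$

Lemma 4.3, applied to $G/F_{i-1}$, gives $\exp(X_{i+2})\ll t_i^\varepsilon$. Corollary 3.3 gives $n(X_i)\gg t_i^{1-\varepsilon}$. Hence
$$n(H)\ge\prod_{i\ge2}n(X_i)\ge b^{-r}N^{-2\varepsilon}\,|H|/e$$
for some $b>1$ depending only on $\varepsilon$.

By Fitting's theorem, $|G/F_i|\le|\operatorname{Aut}X_i|\le|X_i|!$. So Lemma 4.1 applies to $|X_2|,\dots,|X_r|$ and gives $b^r\ll|H|^\varepsilon\le N^\varepsilon$. This proves (6).

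*Step 3: a cyclic subgroup of $H$.* Let $Z\le F(H)$ be cyclic of order $e$. The Sylow $p$-subgroup of $F(H)$ is normal in $H$, so it acts trivially on the completely reducible module $W_p$. Thus $Z$ acts on $W_p$ through a group of order prime to $p$. By Maschke's theorem, $W$ is a completely reducible $Z$-module. It is also faithful. Since $e\le N$, Lemma 4.4 gives
$$n(G/\Phi)\ge n(W\rtimes Z)\gtrsim e.$$

*Step 4: conclusion.* Using (1), we now have three lower bounds:
$$\begin{aligned}
n(G)&\ge n(F)\gtrsim t(F),\\
n(G)&\ge n(\Phi)\,n(W)\,n(H)\gtrsim t(\Phi)\,t(W)\,|H|/e,\\
n(G)&\ge n(\Phi)\,n(G/\Phi)\gtrsim t(\Phi)\,e.
\end{aligned}$$
Multiplying them and using (5) gives $n(G)^3\gtrsim N$. Therefore
$$\beta(G)=|C|N/n(G)\ll|C|\,N^{2/3+\varepsilon}.\qquad∎$$

The same estimates give $\beta(G)\le\beta(F)\beta(H)\ll\exp(F)\,e\,N^\varepsilon$. This proves the following.

**Corollary 4.5.** *Every finite solvable group satisfies $\mu(G)\le\beta(G)\ll\mu(G)^2|G|^\varepsilon$.*

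## 5. Arbitrary finite groups

In this section "simple" means finite nonabelian simple. We use the classification together with the following data from [At]. We count the Tits group as sporadic.

**(S1)** $|\operatorname{Out}S|=|S|^{o(1)}$ as $|S|\to\infty$.

**(S2)** Let $S$ be of Lie type in characteristic $p$, with Sylow $p$-subgroup $U$. Let the corresponding adjoint algebraic group have dimension $D$ and $\nu$ positive roots. The order formulas give $|S|\le|U|^{D/\nu}\le|U|^3$ and $D=O(\log|S|)$. Unless the type is $A_1$, we have $D/\nu\le8/3$ and $|U|\ge p^3$.

**(S3)** Every sporadic group $S$ has a solvable subgroup $R$ with $|R|^4\ge|S|$. For $J_1$ take $19{:}6$, and for $O'N$ take $3^4{:}2^{1+4}$. In all other cases a Sylow subgroup of largest order works, as one reads off from $|S|$. The closest cases are $|Ly|<(5^6)^4$ and $|\mathbb M|<(2^{46})^4$.

**Lemma 5.1.** *Simple groups satisfy $n(S)\ge|S|^{1/4-o(1)}$ as $|S|\to\infty$.*

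*Proof.* For alternating groups, Corollary D(1) gives $n(S)\geq|S|^{1/2-o(1)}$.

The Borel subgroup of $\operatorname{PSL}_2(q)$ is a Frobenius group with abelian kernel and complement of order $(q-1)/\gcd(2,q-1)$. By (1) and Corollary D(2), $n(\operatorname{PSL}_2(q))\ge q^{1-o(1)}=|S|^{1/3-o(1)}$.

Let $S$ be any other group of Lie type. The adjoint representation embeds $S$ in $\operatorname{GL}_D(\overline{\mathbb F}_p)$, where every $p$-element has order less than $pD$. By (S2),
$$t(U)\ge\frac{|U|}{pD}\ge\frac{|U|^{2/3}}D\ge\frac{|S|^{1/4}}D.$$
Now use $n(S)\ge n(U)$ and Corollary 3.3. ∎

**Lemma 5.2.** *For each fixed simple group $S$ we have $n(S^r)\ge|S|^{r/4-o(r)}$ as $r\to\infty$.*

*Proof.* Suppose first that $S$ is not alternating. By (S2) and (S3), it has a solvable subgroup $R$ with $|R|\ge|S|^{1/4}$. Let $p_1,\dots,p_j$ be the orders of the composition factors of $R$. Then $R^r$ has a subnormal series with factors $(C_{p_i})^r$. By (1) and Theorem C(1),
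$$n(S^r)\ge n(R^r)\ge\frac{|R|^r}{\prod_i(r(p_i-1)+1)}.$$
The denominator is polynomial in $r$, which proves the claim in this case.

Now let $S=\operatorname{Alt}(k)$, and let $b$ be its number of irreducible representations. The representations of $\operatorname{Sym}(k)$ are self-dual. So by Clifford's theorem, each irreducible representation $\rho$ of $S$ satisfies $\rho^*\cong\rho\circ\alpha$ for some $\alpha\in\operatorname{Aut}S$. Hence the representation $\rho\boxtimes\rho$ of $S\times S$ has a nonzero vector fixed by the subgroup $\{(g,\alpha(g)):g\in S\}$.

An irreducible representation of $S^r$ has the form $\rho_1\boxtimes\dots\boxtimes\rho_r$. Pair off isomorphic factors, leaving at most $b$ unpaired. Take the tensor product of the fixed vectors for the pairs with arbitrary nonzero vectors in the unpaired factors. Its stabilizer has order at least $|S|^{(r-b)/2}$. Lemma 2.1 gives $n(S^r)\ge|S|^{r/2-o(r)}$. ∎

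**Lemma 5.3.** *If $M$ is a direct product of simple groups, then*
$$n(M)\gg|M|^{1/4-\varepsilon}\qquad\text{and}\qquad\mu(\operatorname{Out}M)\ll|M|^\varepsilon.$$

*Proof.* Write $M=\prod_SS^{r_S}$, over pairwise nonisomorphic $S$. By Lemma 5.1, $n(S)\ge|S|^{1/4-\varepsilon}$ for all $S$ outside a finite set depending only on $\varepsilon$. For each $S$ in that finite set, Lemma 5.2 gives $n(S^{r})\gg|S^{r}|^{1/4-\varepsilon}$ for all $r$. Multiplying these bounds by means of (1) proves the first assertion.

Next, $\operatorname{Out}M=\prod_S\operatorname{Out}(S)\wr\operatorname{Sym}(r_S)$. Put $r=\sum_S r_S\le\log_2|M|$. Then
$$\mu(\operatorname{Out}M)\le\mu(\operatorname{Sym}(r))\prod_S|\operatorname{Out}S|,$$
where each isomorphism type occurs once in the product. Both factors are $\ll|M|^{\varepsilon/2}$, by Landau's estimate and by (S1). ∎

**Proposition 5.4.** *If $G$ has no nontrivial solvable normal subgroup, then $n(G)\gg|G|^{1/4-\varepsilon}$.*

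*Proof.* Take socles and solvable radicals alternately. This gives a normal series of $G$ whose factors, from the bottom, are
$$M_1,\ Q_1,\ M_2,\ Q_2,\ \dots,\ M_r,\ Q_r.$$
Here $M_i\neq1$ is the socle of a quotient $G_i$ of $G$ with trivial solvable radical, and $Q_i$ is the solvable radical of $G_i/M_i$. Each $M_i$ is a direct product of simple groups, and $G_i$ embeds in $\operatorname{Aut}M_i$. In particular $Q_i$ embeds in $\operatorname{Out}M_i$, and $|G_i|\le|M_i|!$.

The solvable case of Theorem A gives $n(Q_i)\gg t(Q_i)^{1/4}$. By Lemma 5.3, $t(Q_i)=|Q_i|/\mu(Q_i)\gg|Q_i|\,|M_i|^{-\varepsilon}$. Using Lemma 5.3 once more,
$$n(M_i)\,n(Q_i)\gg(|M_i||Q_i|)^{1/4-2\varepsilon}.$$

By (1), $n(G)\ge b^{-r}|G|^{1/4-2\varepsilon}$ for some $b>1$ depending only on $\varepsilon$. Lemma 4.1, applied to $|M_1|,\dots,|M_r|$, gives $b^r\ll|G|^\varepsilon$. Replacing $\varepsilon$ by $\varepsilon/3$ finishes the proof. ∎

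**Proof of Theorem A in general.** Let $R$ be the solvable radical of $G$. Let $C$ be the characteristic cyclic subgroup of $R$ constructed in Section 4. Then $C$ is characteristic in $G$. By (1), the solvable case and Proposition 5.4,
$$n(G)\ge n(R)\,n(G/R)\gg[R:C]^{1/3-\varepsilon}\,[G:R]^{1/4-\varepsilon}\ge[G:C]^{1/4-\varepsilon}.$$
Since $\beta(G)=|C|\,[G:C]/n(G)$, the theorem follows. ∎

## References

[AGP] W. R. Alford, A. Granville, C. Pomerance, There are infinitely many Carmichael numbers, *Ann. of Math.* 139 (1994).

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[Cz] K. Cziszter, On the Noether number of $p$-groups, arXiv:1604.01938.

[CD] K. Cziszter, M. Domokos, Groups with large Noether bound, *Ann. Inst. Fourier* 64 (2014), 909–944.

[DDMS] J. D. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic Pro-$p$ Groups*, 2nd ed., Cambridge, 1999.

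[DH] M. Domokos, P. Hegedűs, Noether's bound for polynomial invariants of finite groups, *Arch. Math.* 74 (2000).

[EK] P. van Emde Boas, D. Kruyswijk, *A combinatorial problem on finite abelian groups III*, Mathematisch Centrum, Amsterdam, 1969.

[Fl] P. Fleischmann, The Noether bound in invariant theory of finite groups, *Adv. Math.* 156 (2000).

[Fo] J. Fogarty, On Noether's bound for polynomial invariants of a finite group, *Electron. Res. Announc. Amer. Math. Soc.* 7 (2001).

[GS] A. M. Garsia, D. Stanton, Group actions on Stanley–Reisner rings and invariants of permutation groups, *Adv. Math.* 51 (1984).

[Gö] M. Göbel, Computing bases for rings of permutation-invariant polynomials, *J. Symbolic Comput.* 19 (1995).

[HMP] P. Hegedűs, A. Maróti, L. Pyber, Finite groups with large Noether number are almost cyclic, *Ann. Inst. Fourier* 69 (2019), 1739–1756; arXiv:1706.08290.

[Hu] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

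[IRS] N. F. J. Inglis, R. W. Richardson, J. Saxl, An explicit model for the complex representations of $S_n$, *Arch. Math.* 54 (1990).

[No] E. Noether, Der Endlichkeitssatz der Invarianten endlicher Gruppen, *Math. Ann.* 77 (1916), 89–92. English translation by C. McLarty, arXiv, 2015.

[Ol] J. E. Olson, A combinatorial problem on finite abelian groups I, *J. Number Theory* 1 (1969), 8–10.

[Sc] B. J. Schmid, Finite groups and invariant theory, in *Topics in Invariant Theory*, Lecture Notes in Math. 1478, Springer, 1991.

[Se] M. Sezer, Sharpening the generalized Noether bound in the invariant theory of finite groups, *J. Algebra* 254 (2002), 252–263.

[Su] D. A. Suprunenko, *Matrix Groups*, Amer. Math. Soc., 1976.

[Th] N. M. Thiéry, Algebraic invariants of graphs; a study based on computer exploration, arXiv:0812.3082.
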